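\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\pp}{pp}

\title{Partitioning dense hypergraphs into monochromatic tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

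\begin{abstract}
We study vertex partitions of edge-coloured $k$-uniform hypergraphs into few monochromatic tight paths. Stein raised the question of whether a bounded number of paths suffices for every $2$-colouring of a complete balanced $k$-partite host. We answer this positively, and show that for $r$ colours there is even a partition into $(2r)^{O_k(1)}$ monochromatic tight cycles.

Our main result gives a bounded number of paths for every $n$-vertex host that has a perfect fractional matching with weights $O(n^{1-k})$. This covers all regular hypergraphs of positive density and all hypergraphs of minimum codegree at least $n/k$. The codegree bound is optimal up to an additive constant, and for regular hosts with $k\geq 3$ the paths cannot be replaced by cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring problem in Ramsey theory is to split the vertex set of an edge-coloured host into a number of monochromatic pieces that does not depend on the order of the host. Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} showed that every $r$-edge-coloured complete graph has a partition into $O(r^2\log r)$ monochromatic cycles. Answering one of their questions, Haxell~\cite{Hax97} proved that a bounded number of cycles also suffices for balanced complete bipartite graphs. Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP21} obtained the same conclusion for $n$-vertex graphs of minimum degree at least $n/2+1200r\log n$.

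In hypergraphs, the corresponding pieces are tight paths and cycles. Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS20} confirmed a conjecture of Gy\'arf\'as by showing that boundedly many monochromatic tight cycles suffice for complete hypergraphs, and more generally for hosts of bounded independence number. For large complete hosts, Bandyopadhyay and Lo~\cite{BL24} gave a bound that is polynomial in the number of colours. These arguments use that every large vertex set contains an absorber, that is, a monochromatic tight cycle from which any subset of a prescribed linear-sized set of vertices may be dropped. Such cycles do not exist in $k$-partite $k$-uniform hosts, where every tight cycle meets all parts equally often.

In this paper we treat hosts that are subject to exact constraints of this kind. Our main result, Theorem~\ref{thm:main}, states that a single well-spread perfect fractional matching already guarantees a partition into boundedly many monochromatic tight paths. We begin with two concrete settings.

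\subsection*{Partite hosts}

A \emph{$k$-graph} is a $k$-uniform hypergraph, where $k\geq2$ throughout. It is \emph{$r$-coloured} if each edge carries one of $r$ colours. A \emph{tight path} is a sequence of at least $k$ distinct vertices in which any $k$ consecutive vertices form an edge. A \emph{tight cycle} is defined likewise, with a cyclic sequence of at least $k+1$ vertices. As is customary, a single vertex also counts as a (trivial) monochromatic tight path and cycle. All partitions are partitions of the vertex set.

Stein~\cite{Ste23} proposed to study the hypergraph analogue of Haxell's theorem. She found $2$-colourings of complete balanced $k$-partite $k$-graphs that require $k+1$ monochromatic tight paths, and left open whether any function of $k$ is an upper bound. Our first result resolves this problem. It allows any number of colours and provides cycles in place of paths.

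\begin{theorem}\label{thm:partite}
For every $k$ there is $c$ such that, for all $r\geq 1$, every $r$-coloured complete $k$-partite $k$-graph with parts of equal size can be partitioned into at most $(2r)^c$ monochromatic tight cycles.
\end{theorem}

At least $r$ pieces may be needed, since the colour of an edge can be dictated by its vertex in the first part. The proof of Theorem~\ref{thm:partite} uses no Regularity Lemma, and the bound holds for hosts of every order.

\subsection*{Regular hosts}

The completeness of the host turns out to be inessential. For a bounded number of paths, it is enough that the host is dense and \emph{$d$-regular}, meaning that each vertex lies in exactly $d$ edges.

\begin{theorem}\label{thm:regular}
For all $k$, $r$ and $\delta>0$ there is $C$ such that every $r$-coloured $d$-regular $k$-graph on $n$ vertices with $d\geq\delta n^{k-1}$ can be partitioned into at most $C$ monochromatic tight paths.
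\end{theorem}

The case of uncoloured graphs has a long history. Magnant and Martin~\cite{MM09} conjectured that $n/(d+1)$ paths suffice. Gruslys and Letzter~\cite{GL21} proved this for large dense graphs, even with cycles, and Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG25} proved it up to a factor of two in general. A proof of the conjecture has just been announced~\cite{Rot26}. In a related direction, Letzter, Methuku and Sudakov~\cite{LMS25} showed that a dense regular graph can be tiled with any fixed bipartite graph up to a bounded number of vertices. To our knowledge, Theorem~\ref{thm:regular} is new for every $k\geq3$, even with one colour.

The next result shows that paths are the right pieces in this setting.

\begin{proposition}\label{prop:nocycles}
For every $k\geq3$ there is $\delta>0$ with the following property. For every $t$, there are arbitrarily large $d$-regular $n$-vertex $k$-graphs with $d\geq\delta n^{k-1}$ in which every family of disjoint non-trivial tight cycles misses at least $t$ vertices.
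\end{proposition}

The complete $k$-partite $k$-graph with parts of size two is spanned by a tight cycle. So neither the cycle partition of~\cite{GL21} nor the tiling theorem of~\cite{LMS25} carries over to higher uniformities.

\subsection*{Overview}

We state the main result in Section~\ref{sec:criterion} and deduce Theorem~\ref{thm:regular} from it. Its proof occupies Section~\ref{sec:proof}. In Section~\ref{sec:applications}, we prove Theorem~\ref{thm:partite} and determine the minimum codegree that forces a bounded monochromatic path partition. Section~\ref{sec:conclusion} lists some open problems. Proposition~\ref{prop:nocycles} is proved in the appendix.

\section{A fractional criterion}\label{sec:criterion}

A tight path contains a matching that misses fewer than $k$ of its vertices. A host with a partition into few tight paths must therefore have a nearly perfect matching. This is far from sufficient, as the host might consist of just this matching. Our criterion asks for a fractional matching that is spread over a positive proportion of all $k$-sets.

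\subsection*{Flatness}

Let $H$ be a $k$-graph on $n$ vertices, and let $w$ assign non-negative weights to its edges. The \emph{load} $w(v)$ of a vertex $v$ is the total weight of the edges containing $v$. We call $w$ a \emph{fractional matching} if all loads are at most $1$, and \emph{perfect} if all loads equal $1$.

\begin{definition}[Flatness]
For $K\geq1$, we say that $w$ is \emph{$K$-flat} if $w(e)\leq Kn^{1-k}$ for every edge~$e$.
\end{definition}

We use flatness in two ways. Firstly, a set of edges of total weight $x$ has at least $xn^{k-1}/K$ members. Secondly, for every vertex $v$ and every vertex set $X$,
\begin{equation}\label{eq:flat}
\text{the edges that contain $v$ and meet $X\sm\{v\}$ have total weight at most $K|X|/n$.}
\end{equation}

\subsection*{A sufficient condition}

We can now formulate our main result.

\begin{theorem}[Main result]\label{thm:main}
For all $k$, $r$ and $K$ there is $C$ such that every $r$-coloured $k$-graph with a $K$-flat perfect fractional matching can be partitioned into at most $C$ monochromatic tight paths.
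\end{theorem}

The hypothesis leaves no room to spare. For instance, it holds for complete balanced $k$-partite $k$-graphs, which have no perfect fractional matching once a single vertex is deleted.

\subsection*{Example application}

In a regular host, the uniform weighting is a suitable fractional matching.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may assume that $\delta\leq1$. Giving weight $1/d$ to every edge defines a $(1/\delta)$-flat perfect fractional matching, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection*{Related work}

Our proof builds on several earlier ideas. Classifying edges by their intersections with the parts of a partition is central to the work of Keevash and Mycroft~\cite{KM15}. Grouping vertices that can replace each other goes back to Lo and Markstr\"om~\cite{LM15} and Han~\cite{Han17}. As in~\cite{Han17} and~\cite[Section~8]{Lan23}, we use that the resulting auxiliary graph has bounded independence number. Decomposing a regular graph into expanders and then balancing them is the strategy of K\"uhn, Lo, Osthus and Staden~\cite{KLOS15} and of~\cite{GL21,LMS25}. In particular, the device of treating sparse classes of edges in order of increasing size appears in~\cite{LMS25}.

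Lemma~\ref{lem:socket} follows the scheme of the covering lemmas in~\cite{BCFPS20,EGP91}, which rest on a theorem of P\'osa. We replace the hypergraph regularity of~\cite{BCFPS20} with the Cauchy--Schwarz inequality, and we allow each position of a cycle to be filled by one of several vertices. Combined with Montgomery's template method~\cite{Mon19}, this gives an absorber that exchanges vertices instead of dropping them, and therefore respects all constraints of the host.

\section{Proof of the main result}\label{sec:proof}

Throughout this section, $H$ is a coloured $k$-graph on a set $V$ of $n$ vertices. When we pass to a subgraph of $H$, we keep the vertex set, so the meaning of $n$ does not change. We write $x=y\pm z$ for $|x-y|\leq z$, and $x\gg y$ means that $y>0$ is chosen sufficiently small in terms of~$x$.

\subsection*{Proof outline}

Let $w$ be a flat perfect fractional matching of $H$. We split all but a few vertices into boundedly many clusters, within each of which vertices can be exchanged along short chains. The type of an edge records its colour and how it meets the clusters. Our aim is to use each type as often as $w$ does, up to a bounded error. This keeps the clusters balanced, and we never need to know which constraints the host imposes on them.

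The types fall into two groups. The main types have linear weight. All other edges, called stray, have very little weight in total. They cannot be ignored, since their weight may be unbounded. We deal with them first, and this is the only step in which paths are needed instead of cycles. We then cover the remaining vertices with cycles of the main types by an absorption argument.

\subsection*{Details}

For $X\subset V$, let $\pp(X)$ and $\cp(X)$ be the least number of monochromatic tight paths and cycles, respectively, that partition $X$. Both are subadditive under disjoint unions, and $\pp(X)\leq\cp(X)\leq|X|$. For a matching $M$, we write $\pp(M)$ and $\cp(M)$ for the values at its vertex set $V(M)$. Matchings serve to keep count of the vertices we use.

Given a partition of $V$ into parts $V_i$, the \emph{type} $\tau$ of an edge $e$ consists of its colour and the numbers $\tau(i)=|e\cap V_i|$. We write $w(\tau)$ for the total weight of the edges of type $\tau$, and $w(j)$ for that of the edges of colour $j$. Note that
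\begin{equation}\label{eq:count}
\sum_\tau w(\tau)\tau(i)=\sum_{v\in V_i}w(v).
\end{equation}
We often regard the types as colours. A path or cycle that is monochromatic in this sense is also monochromatic in the original colouring.

The \emph{overlap} of distinct vertices $u$ and $v$ is
\[
o_w(u,v)=\sum_S\min\{w(S\cup\{u\}),\,w(S\cup\{v\})\},
\]
where $S$ ranges over the $(k-1)$-sets for which $S\cup\{u\}$ and $S\cup\{v\}$ are edges of the same colour. A graph on a set $W\subset V$ with $|W|\geq2$ is a \emph{$\gamma$-expander} if $e(U,W\sm U)\geq\gamma n|U|$ for all $U\subset W$ with $|U|\leq|W|/2$.

\begin{definition}[Structure]\label{def:structure}
Let $w$ be a perfect fractional matching of an $r$-coloured $k$-graph. A \emph{$(\gamma,\eps)$-structure} for $w$ consists of a partition $V=V_0\cup\dots\cup V_m$, where $V_0$ may be empty, and a set $\cT$ of \emph{main} types, each with $\tau(0)=0$. Edges of the other types are called \emph{stray}. We require the following.
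\begin{enumerate}[(S1)]
\item We have $r(m+1)^k\leq1/\gamma$, and $w(\tau)\geq\gamma n$ for all $\tau\in\cT$.
\item The stray edges have total weight at most $\eps n$, and they contribute at most $\eps$ to the load of each vertex outside $V_0$.
\item For each $i\geq1$, the pairs in $V_i$ with overlap at least $\gamma$ form a $\gamma$-expander on $V_i$.
\end{enumerate}
\end{definition}

By (S1), there are at most $1/\gamma$ types. Since all edges meeting $V_0$ are stray, we have $|V_0|\leq k\eps n$. The three steps of the proof are captured by the following propositions.

\begin{proposition}[Structure]\label{prop:structure}
For all $k$, $r$, $K$ and $f\colon(0,1]\to(0,1]$, there are $n_0$ and a finite set $\Gamma\subset(0,1]$ such that every $K$-flat perfect fractional matching of an $r$-coloured $k$-graph on $n\geq n_0$ vertices has a $(\gamma,f(\gamma))$-structure for some $\gamma\in\Gamma$.
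\end{proposition}

\begin{proposition}[Stray edges]\label{prop:stray}
For all $k$, $r$ and $K$, there are $\eps>0$ and $C$ with the following property. Let $w$ be a $K$-flat fractional matching of total weight at most $\eps n$ in an $r$-coloured $k$-graph. Then there is a matching $M$ with $\pp(M)\leq C$ that has between $w(j)-C$ and $w(j)$ edges of each colour $j$.
\end{proposition}

\begin{proposition}[Main edges]\label{prop:bulk}
For all $k$, $K$ and $\gamma\in(0,1]$ there is $\eps>0$ such that for every integer $t\geq0$ there is $C$ with the following property. Let $w$ be a $K$-flat perfect fractional matching with a $(\gamma,\eps)$-structure. Let $V_0\subset D\subset V$ with $|D|\leq\eps n$, and suppose that
\begin{equation}\label{eq:balanced}
|V_i\sm D|=\sum_{\tau\in\cT}w(\tau)\tau(i)\pm t\qquad\text{for all }1\leq i\leq m.
\end{equation}
Then $\cp(V\sm D)\leq C$.
\end{proposition}

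Before proving these, we show how they fit together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\gamma\in(0,1]$, let $\eps_1(\gamma)$ and $C_1(\gamma)$ be given by Proposition~\ref{prop:stray} with $\lfloor1/\gamma\rfloor$ colours. Let $\eps_2(\gamma)$ and $C_2(\gamma)$ be given by Proposition~\ref{prop:bulk} with $t(\gamma)=\lceil kC_1(\gamma)/\gamma\rceil$. Apply Proposition~\ref{prop:structure} with $f=\min\{1,\eps_1,\eps_2\}/(2k)$. As single vertices are paths, we may assume that $n\geq n_0$. So the given fractional matching $w$ has a $(\gamma,f(\gamma))$-structure for some $\gamma\in\Gamma$.

Apply Proposition~\ref{prop:stray} to the restriction of $w$ to the stray edges, coloured by their types, and let $M$ be the resulting matching. Since $w$ is perfect, \eqref{eq:count} gives
\[
|V_i\sm V(M)|=\sum_{\tau\in\cT}w(\tau)\tau(i)\pm t(\gamma)\qquad\text{for all }0\leq i\leq m.
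\]
In particular, $M$ misses at most $t(\gamma)$ vertices of $V_0$. The set $D=V_0\cup V(M)$ satisfies~\eqref{eq:balanced} and has size at most $2kf(\gamma)n\leq\eps_2(\gamma)n$. Proposition~\ref{prop:bulk} thus shows that $\pp(V)\leq C_1(\gamma)+t(\gamma)+C_2(\gamma)$. Taking the maximum over the finite set $\Gamma$ completes the proof.
\end{proof}

\subsection{Preliminaries}

We start with a standard fact about intersections.

\begin{lemma}\label{lem:intersect}
Let $p\geq1$ be an integer and $0<\rho\leq1$. Let $A_1,\dots,A_a$ be subsets of a set $\Omega$ with $|\Omega|\leq N$ and $|A_i|\geq\rho N>0$ for all $i$. If $a\geq2p/\rho$, then some $p$ of these sets have at least $(\rho/2)^pN$ common elements.
\end{lemma}

\begin{proof}
Replacing $\rho$ with $\rho N/|\Omega|$, we may assume that $N=|\Omega|$. Choose $p$ distinct indices at random. An element that lies in $x$ of the sets belongs to all chosen sets with probability at least $(\max\{x-p,0\}/a)^p$. This is a convex non-decreasing function of $x$, and the average of $x$ over $\Omega$ is at least $\rho a\geq2p$. The claim follows from Jensen's inequality.
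\end{proof}

The next lemma is folklore.

\begin{lemma}\label{lem:path}
For real $\ell>0$, every $n$-vertex $k$-graph with at least $\ell n^{k-1}$ edges contains a tight path on at least $\max\{k,\ell\}$ vertices.
\end{lemma}

\begin{proof}
As long as some $(k-1)$-set lies in at least one but fewer than $\ell$ edges, delete these edges. Some edge survives. In a longest tight path of the remaining $k$-graph, the last $k-1$ vertices extend to an edge in at least $\ell$ ways, and each extension uses a vertex of the path.
\end{proof}

Expanders have the following basic properties.

\begin{observation}\label{obs:expander}
A $\gamma$-expander has minimum degree at least $\gamma n$, and any two of its vertices are joined by a path on at most $3/\gamma$ vertices. Deleting at most $\gamma n/2$ vertices leaves a $(\gamma/2)$-expander.
\end{observation}

\begin{proof}
The degree bound and connectedness are immediate from the definition. A shortest path has at most $3/\gamma$ vertices, since no vertex has more than three neighbours on it. Deleting a set $X$ destroys at most $|X||U|$ of the edges leaving a set $U$ disjoint from $X$.
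\end{proof}

We also need the following two results of P\'osa~\cite{Pos63} and Montgomery~\cite[Lemma~10.7]{Mon19}.

\begin{theorem}[P\'osa]\label{thm:posa}
A graph with independence number $a$ can be partitioned into at most $a$ cycles, edges and single vertices.
\end{theorem}

\begin{lemma}[Montgomery]\label{lem:template}
There is $h_0$ such that for every $h\geq h_0$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Y'$, where $|X|=3h$ and $Y,Y'$ are disjoint sets of size $2h$, with the following property. For every $Y''\subset Y'$ of size $h$, there is a perfect matching between $X$ and $Y\cup Y''$.
\end{lemma}

\subsection{Sockets}

All our cycles come from one lemma. It constructs a few tight cycles in which every $k$th position is left open, to be filled later by any vertex from a prescribed set.

\begin{definition}[Socket]
A \emph{$\rho$-socket} is a non-empty set $Q\subset V$ together with a colour $j$, such that at least $\rho n^{k-1}$ sets $S$ of size $k-1$ have the property that $S\cup\{v\}$ is an edge of colour $j$ for every $v\in Q$. We denote the family of these sets $S$ by $L(Q)$.
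\end{definition}

\begin{lemma}[Socket Lemma]\label{lem:socket}
For every $k$ there is $c_1\geq1$ such that the following holds for $0<\rho\leq1/2$ and $\beta=\rho^{c_1}$. Suppose that $H$ has at most $1/\rho$ colours. Let $Z\subset V$, and let $Q_1,\dots,Q_t\subset Z$ be $\rho$-sockets, where $|Z|,t\leq\beta n$. Then there are pairwise disjoint sets $S_i\in L(Q_i)$ in $V\sm Z$ such that, for every choice of distinct vertices $v_i\in Q_i$, the matching $M=\{S_i\cup\{v_i\}\colon 1\leq i\leq t\}$ satisfies $\cp(M)\leq1/\beta$.
\end{lemma}

\begin{proof}
Set $\rho_1=\rho^3/4$, $\rho_2=\rho_1^{2^{k-1}}/2$ and $\rho_3=(\rho\rho_2/2)^2$. Since $\rho\leq1/2$, we can choose $c_1$ in terms of $k$ alone such that
\[
2k^2\beta<\rho_3\qquad\text{and}\qquad\frac{4k}{\rho^2}+\frac{4}{\rho\rho_2}\leq\frac1\beta.
\]
We pick the sets $S_i$ one at a time. At any moment, at most $2k\beta n$ vertices lie in $Z$ or in an earlier set. Hence every family of at least $\rho_3n^{k-1}$ sets or tuples of size $k-1$ has a member that avoids these vertices. We call such a member \emph{free}.

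Label the sets in $L(Q_i)$ with the colour of $Q_i$. There are at most $n^{k-1}/\rho$ labelled $(k-1)$-sets. So by Lemma~\ref{lem:intersect}, we can group all but at most $4/\rho^2$ of the indices into pairs $g=\{i,i'\}$ such that $Q_i$ and $Q_{i'}$ have the same colour, called the colour of $g$, and $L_g=L(Q_i)\cap L(Q_{i'})$ has size at least $\rho_1n^{k-1}$. For each unpaired index $i$, pick a free set $S_i\in L(Q_i)$.

For a pair $g$, call $x,y\in V^{k-1}$ \emph{$g$-compatible} if $\{z_1,\dots,z_{k-1}\}\in L_g$ for all choices of $z_s\in\{x_s,y_s\}$. Applying the Cauchy--Schwarz inequality once in each coordinate shows that at least $2\rho_2n^{2k-2}$ ordered pairs $(x,y)$ are $g$-compatible. Thus at least $\rho_2n^{k-1}$ tuples $y$ are each $g$-compatible with at least $\rho_2n^{k-1}$ tuples. Pick a free such tuple $y(g)$, and let $N(g)$ be the set of tuples that are $g$-compatible with it.

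Form a graph on the pairs by joining $g$ and $g'$ if they have the same colour and $|N(g)\cap N(g')|\geq\rho_3n^{k-1}$. Labelling tuples with colours as before, we see from Lemma~\ref{lem:intersect} that its independence number is at most $4/(\rho\rho_2)$. By Theorem~\ref{thm:posa}, the pairs can be arranged into at most $4/(\rho\rho_2)$ cyclic sequences $g_1,\dots,g_p$ with $p\geq1$, in which consecutive terms are adjacent unless $p=1$. For each such sequence and each $h$ modulo $p$, pick a free tuple $x(h)\in N(g_h)\cap N(g_{h+1})$. Writing $g_h=\{i,i'\}$ with $i<i'$, let $S_i$ and $S_{i'}$ be the sets of entries of $y(g_h)$ and $x(h)$, respectively.

Now let distinct vertices $v_i\in Q_i$ be given. For each sequence $g_1,\dots,g_p$, concatenate cyclically the blocks
\[
v_i,\ y(g_h),\ v_{i'},\ x(h)\qquad\text{for }h=1,\dots,p,\text{ where }g_h=\{i,i'\}\text{ and }i<i'.
\]
Any $k$ consecutive vertices include exactly one of the given vertices. If this is $v_i$, then the others form a final segment of $x(h-1)$ and the complementary initial segment of $y(g_h)$. If it is $v_{i'}$, then they form a final segment of $y(g_h)$ and the complementary initial segment of $x(h)$. In both cases they form a member of $L_{g_h}$, because $x(h-1),x(h)\in N(g_h)$. So we obtain a monochromatic tight cycle. The edges of $M$ with unpaired indices contribute at most $4k/\rho^2$ single vertices, and the lemma follows.
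\end{proof}

\begin{corollary}\label{cor:dense}
Let $0<\rho\leq1/2$ and $\beta=\rho^{c_1}$. If $H$ has at least $\rho n^k$ edges of colour $j$, then for every integer $0\leq t\leq\beta n$ there is a matching $M$ of $t$ edges of colour $j$ with $\cp(M)\leq1/\beta$.
\end{corollary}

\begin{proof}
Discard the other colours. The degrees sum to at least $2\rho n^k$, so at least $\rho n$ vertices have degree at least $\rho n^{k-1}$. Apply Lemma~\ref{lem:socket} with $t$ of them as singleton sockets.
\end{proof}

\subsection{Absorption}

A set $W\subset V$ is a \emph{$\gamma$-cluster} if the pairs in $W$ that are $\gamma$-sockets (in some colour) form a $\gamma$-expander on $W$. Our absorber can release any vertices of a reservoir, provided that their number in each cluster is fixed in advance.

\begin{lemma}[Absorber Lemma]\label{lem:absorber}
For every $k$ there is $c_2\geq 1$ such that the following holds for $0<\gamma\leq1/2$ and $\lambda=\gamma^{c_2}$. Suppose that $H$ has at most $1/\gamma$ colours, and let $W_1,\dots,W_m$ be disjoint $\gamma$-clusters. Let $R_i\subset W_i$ with $|R_i|\geq c_2$, and let $0\leq p_i\leq|R_i|/2$ be integers. Suppose that $R=R_1\cup\dots\cup R_m$ has size at most $\lambda^2n$.

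Then there are a set $A\supseteq R$ with $|A|\leq|R|/\lambda$ and integers $a_j$ with the following property. For every $P\subset R$ with $|P\cap R_i|=p_i$ for all $i$, there is a matching $M$ with $V(M)=A\sm P$ and $\cp(M)\leq1/\lambda$ that has exactly $a_j$ edges of each colour $j$.
\end{lemma}

\begin{proof}
Let $\rho=(\gamma^2/2)^{100}$. Every vertex of a cluster lies in a $\gamma$-socket. Labelling $(k-1)$-sets with colours, we see from Lemma~\ref{lem:intersect} that every set of at least $200/\gamma^2$ vertices of a cluster contains a $\rho$-socket of size $100$, and hence one of every smaller size.

We construct a set $Z\supseteq R$ of size at most $2000|R|/\gamma$ and a family of $\rho$-sockets in $Z$. A vertex is \emph{new} if it is not in $R$ and has not been chosen so far. Note that $n\geq\lambda^{-2}$. So if $c_2$ is large, then at most $\gamma n/2$ vertices are ever not new, and every cluster retains at least $200/\gamma^2$ new vertices.

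For each $i$, take the graph of Lemma~\ref{lem:template} with $h=|R_i|-p_i$, which is at least $h_0$ for large $c_2$. Since $2h\geq|R_i|$, we can delete vertices from $Y'$ and identify the remaining ones with $R_i$. Identify $Y$ with a set of new vertices of $W_i$. For each $x\in X$ in turn, with neighbours $y_1,\dots,y_s$ where $1\leq s\leq100$, do the following. Choose a $\rho$-socket $Q_x=\{u_1,\dots,u_s\}$ of new vertices of $W_i$. Then, for each $1\leq b\leq s$, choose a path from $u_b$ to $y_b$ in the expander on $W_i$ that has at most $6/\gamma$ vertices and whose inner vertices are new. This is possible by Observation~\ref{obs:expander}. Our family consists of the sockets $Q_x$ and the edges of all these paths. Let $Z$ consist of $R$ and all chosen vertices. Then $|Z|\leq3|R|+1800|R|/\gamma\leq2000|R|/\gamma$, as promised.

Let $P$ be as in the statement. We claim that the sockets have distinct representatives that form exactly the set $Z\sm P$. For each $i$, take a perfect matching between $X$ and $Y\cup(R_i\sm P)$. Suppose that $x$ is matched to $y_b$. Represent $Q_x$ by $u_b$, and each edge of the path from $u_b$ to $y_b$ by its end closer to $y_b$. On the other paths starting in $Q_x$, represent each edge by its end closer to $Q_x$. In this way, we use $y_b$ and every vertex of these paths outside $\{y_1,\dots,y_s\}$ exactly once. The claim follows.

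In particular, there are at most $|Z|$ sockets. For large $c_2$ we have $|Z|\leq\rho^{c_1}n$, so Lemma~\ref{lem:socket} applies. Let $A$ be the union of $Z$ and the resulting $(k-1)$-sets, and let $a_j$ be the number of sockets of colour $j$. Then $A$ is as required, since $|A|\leq k|Z|\leq|R|/\lambda$ and $\rho^{-c_1}\leq1/\lambda$ for large $c_2$.
\end{proof}

\subsection{Finding the structure}

We first partition graphs of bounded independence number into expanders. It is important that the leftover can be made arbitrarily small compared with the expansion.

\begin{lemma}\label{lem:partition}
For all $a$ and $g\colon(0,1]\to(0,1]$, there are $n_0$ and a finite set $\Gamma_0\subset(0,1]$ with the following property. Every graph $G$ on $n\geq n_0$ vertices without an independent set of size $a$ has, for some $\gamma\in\Gamma_0$, a partition $V_0,\dots,V_m$ such that $|V_0|\leq g(\gamma)n$ and $G[V_i]$ is a $\gamma$-expander for each $i\geq1$.
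\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ and $N=\lfloor4/\delta\rfloor$, define numbers $\kappa_i=\kappa_i(\delta)$ by $\kappa_{N+1}=\delta/4$ and
\[
4\sqrt{\kappa_i}=\min\{\kappa_{i+1}/2,\,g(\kappa_{i+1}/2)\}\qquad\text{for }i=N,\dots,1.
\]
Set $\delta_1=1/2$ and $\delta_{j+1}=\kappa_1(\delta_j)/(2a)$. Let $X_j$ be the set of vertices of degree less than $\delta_jn$.

We claim that $|X_j|\leq2a\delta_{j+1}n$ for some $j\leq a$. If not, then we can pick $v_j\in X_j$ for $j=a,\dots,1$ in turn, each outside the closed neighbourhoods of the earlier ones. Indeed, these cover at most $a(\delta_{j+1}n+1)\leq2a\delta_{j+1}n$ vertices. This gives an independent set of size $a$, a contradiction. Fix such a $j$, and write $\delta=\delta_j$ and $X=X_j$. So $|X|\leq\kappa_1n$.

Let $m\leq N$ be maximal such that $G-X$ has a partition $W_1,\dots,W_m$ into parts of size at least $\delta n/4$ with at most $\kappa_mn^2$ edges between different parts. (The trivial partition qualifies.) Let $X'$ consist of the vertices that lie in at least $\sqrt{\kappa_m}n$ of these edges, so $|X'|\leq2\sqrt{\kappa_m}n$. Set $V_0=X\cup X'$, $V_i=W_i\sm X'$ and $\gamma=\kappa_{m+1}/2$. Then $|V_0|\leq g(\gamma)n$, and $\gamma$ lies in a finite set determined by $a$ and $g$.

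For $i\geq1$, the set $V_i$ is non-empty and $G[V_i]$ has minimum degree at least $(\delta-4\sqrt{\kappa_m})n\geq\delta n/2$. Consider $U\subset V_i$ with $|U|\leq|V_i|/2$. If $|U|<\delta n/4$, then each vertex of $U$ has at least $\delta n/4\geq\gamma n$ neighbours in $V_i\sm U$. Otherwise both $U$ and $W_i\sm U$ have size at least $\delta n/4$, and the maximality of $m$ gives
\[
e(U,V_i\sm U)\geq(\kappa_{m+1}-\kappa_m-2\sqrt{\kappa_m})n^2\geq\gamma n|U|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $w$ be the fractional matching. Set $\sigma=1/(2Kr)$ and $\eta=\sigma^2/8$, and let $G$ be the graph of pairs with overlap at least $\eta$. For a vertex $v$, consider the pairs $(j,S)$ such that $S$ is a $(k-1)$-set and $S\cup\{v\}$ is an edge of colour $j$ and weight at least $n^{1-k}/2$. Lighter edges contribute at most $1/2$ to the load of $v$. So there are at least $\sigma rn^{k-1}$ such pairs, out of at most $rn^{k-1}$ possible ones. By Lemma~\ref{lem:intersect}, the graph $G$ has no independent set of size $a=\lceil4/\sigma\rceil$.

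For $\gamma_0\in(0,1]$, let $T=\lfloor r(1/\gamma_0+1)^k\rfloor$, and define $\theta_1>\dots>\theta_{T+2}$ by
\[
\theta_1=\min\{\gamma_0,\eta,1/T\}\qquad\text{and}\qquad2kK\sqrt{T\theta_{j+1}}=\min\{\theta_j/2,\,f(\theta_j/2)\}.
\]
Set $g(\gamma_0)=\theta_{T+2}/2$. Lemma~\ref{lem:partition} gives $\gamma_0\in\Gamma_0$ and a partition $V_0,\dots,V_m$ of $G$. Since $m\leq1/\gamma_0$, the number of types is at most $r(m+1)^k\leq T$. Hence there is $j\leq T+1$ such that no type has its weight in the interval $[\theta_{j+1}n,\theta_jn)$. Let $\cT$ consist of the types of weight at least $\theta_jn$. A type with $\tau(0)>0$ has weight at most $|V_0|<\theta_jn$, so it is not in $\cT$.

Set $\gamma=\theta_j/2$ and $\xi=\sqrt{T\theta_{j+1}}$, and note that there are only finitely many possibilities for $\gamma$. The stray edges have total weight at most $\xi^2n$. Let $X$ be the set of vertices outside $V_0$ to whose load they contribute more than $\xi$. Then $|X|\leq k\xi n\leq\gamma n/2$. We move $X$ to $V_0$ and keep $\cT$ as it is.

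The edges that become stray in this step all meet $X$. So they have total weight at most $k\xi n$, and by~\eqref{eq:flat} they contribute at most $kK\xi$ to the load of any vertex outside $X$. As $2kK\xi\leq\min\{\gamma,f(\gamma)\}$, this gives (S1) and (S2). Finally, (S3) follows from Observation~\ref{obs:expander}, since $\gamma\leq\min\{\gamma_0/2,\eta\}$.
\end{proof}

\subsection{Stray edges}

If all loads are small, then the paths of Proposition~\ref{prop:stray} can be found greedily. Vertices of large load are an obstacle, since we might have to use nearly all of them. On the other hand, such vertices have large degree and can be covered with the Socket Lemma.

\begin{proof}[Proof of Proposition~\ref{prop:stray}]
Let $T=r2^{rk}$ and $\eta=1/(2kT(r+1))$, and let $\eta,1/K\gg\eps$. Let $Y$ be the set of vertices of load at least $\eta$, so $|Y|\leq k\eps n/\eta$. For $v\in Y$, let $w_j(v)$ be the total weight of the edges $e$ of colour $j$ with $e\cap Y=\{v\}$, and set $J(v)=\{j\colon w_j(v)\geq\eta\}$. For $v\notin Y$, set $J(v)=\emptyset$. An edge $e$ is \emph{anchored} if $e\cap Y$ consists of a single vertex $v$ and the colour of $e$ lies in $J(v)$. All other edges are \emph{diffuse}. By~\eqref{eq:flat}, the diffuse edges contribute at most $r\eta+K|Y|/n\leq(r+1)\eta$ to the load of any vertex.

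Partition $V$ into the sets $Y_J=\{v\colon J(v)=J\}$. With respect to this partition, there are at most $T$ types. Let $x_\tau$ be the total weight of the diffuse edges of type $\tau$. We build a matching $M_1$ with exactly $\lfloor x_\tau\rfloor$ diffuse edges of each type $\tau$, treating the types in order of increasing $x_\tau$. While we treat a type $\tau$ with $x_\tau\geq1$, at most $kTx_\tau$ vertices are in use. The diffuse edges meeting them have weight at most $kT(r+1)\eta x_\tau=x_\tau/2$. So the unused vertices span at least $x_\tau n^{k-1}/(2K)$ diffuse edges of type $\tau$. By Lemma~\ref{lem:path}, these contain a tight path that splits into at least $x_\tau/(4kK)$ disjoint edges. We add these edges to $M_1$ and repeat, shortening the last path so as to reach exactly $\lfloor x_\tau\rfloor$ edges. It follows that $\pp(M_1)\leq T\lceil4kK\rceil$.

Now let $J\neq\emptyset$. By~\eqref{eq:count}, the number of vertices of $Y_J$ used by $M_1$ is at most the total load that the diffuse edges put on $Y_J$. As all loads are at most $1$, the number of unused vertices of $Y_J$ is at least the total load that the anchored edges put on $Y_J$, which is $\sum_{j\in J}\sum_{v\in Y_J}w_j(v)$. We can therefore select $\lfloor\sum_{v\in Y_J}w_j(v)\rfloor$ unused vertices of $Y_J$ for each $j\in J$, without selecting any vertex twice.

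A vertex selected for $j$ is an $(\eta/K)$-socket of colour $j$. The set $Z=Y\cup V(M_1)$ has size at most $2k\eps n/\eta$. So Lemma~\ref{lem:socket} gives a matching $M_2$, disjoint from $M_1$, that consists of one edge of the appropriate colour for each selected vertex and satisfies $\cp(M_2)\leq(K/\eta)^{c_1}$. In each colour, we have rounded down at most $T+2^r$ times. Hence $M=M_1\cup M_2$ is as required.
\end{proof}

\subsection{Main edges}

We need an approximate version of the main result, which follows from the Weak Hypergraph Regularity Lemma~\cite{Chu91}. Disjoint sets $U_1,\dots,U_k$ are \emph{$\xi$-regular} in a colour if the density of this colour among the $k$-sets with one vertex in each $U_i$ changes by at most $\xi$ whenever we pass to subsets $U_i'\subset U_i$ with $|U_i'|\geq\xi|U_i|$. In its usual coloured form, the lemma provides for all $k$, $r$ and $\xi>0$ a number $s_0$ with the following property. Every large $r$-coloured $k$-graph has a partition into $s$ parts, where $1/\xi\leq s\leq s_0$, such that the part sizes differ by at most one and all but at most $\xi s^k$ of the $k$-sets of parts are $\xi$-regular in every colour.

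\begin{lemma}[Almost perfect cover]\label{lem:almost}
For all $k$, $r$, $K$ and $\zeta>0$, there is $C$ such that the following holds for large $n$. If $w$ is a $K$-flat fractional matching of an $r$-coloured $k$-graph, then there is a matching $M$ with $\cp(M)\leq C$ that has between $w(j)-\zeta n$ and $w(j)$ edges of each colour $j$.
\end{lemma}

\begin{proof}
Let $1/k,1/r,1/K,\zeta\gg\xi$, and take a partition as above. Call a type \emph{good} if its edges meet $k$ distinct parts that are $\xi$-regular with density at least $2\xi$ in its colour. At most $(2+2^k+2r)\xi n^k$ edges are not of a good type, and their total weight is at most $\zeta n/3$.

We build a matching with exactly $\lfloor(1-\xi)w(\tau)\rfloor$ edges of each good type $\tau$. By~\eqref{eq:count}, at least a $\xi$-proportion of every part is unused at any time. So the unused vertices always span at least $\rho n^k$ edges of each good type, where $\rho=\xi(\xi/(2s_0))^k$. With $\beta=\rho^{c_1}$, Corollary~\ref{cor:dense} lets us add up to $\lfloor\beta n\rfloor$ edges of any good type at the cost of $1/\beta$ cycles. We are done after at most $1/\beta+rs_0^k$ steps. In each colour $j$, the number of edges falls short of $w(j)$ by at most $\zeta n/3+\xi n+rs_0^k\leq\zeta n$.
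\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Let $1/k,1/K,\gamma\gg\mu\gg\eps\gg\zeta$. We may assume that $n$ is large in terms of these constants and $t$. In this proof, implicit constants may depend on all of them, but not on~$n$.

Let $H'$ consist of the edges of main types that avoid $D$, coloured by their types. Set $W_i=V_i\sm D$ and $\gamma'=\gamma^2/(2K)$. By (S1), each main type has at least $\gamma'n^k$ edges in $H'$. By (S2) and~\eqref{eq:flat}, the edges outside $H'$ contribute at most $\eps+K\eps\leq\gamma/2$ to the load of any vertex outside $D$. Suppose that $u,v\in W_i$ have overlap at least $\gamma$. Then the sets $S$ with $S\cup\{u\}\in H'$ contribute at least $\gamma/2$ to $o_w(u,v)$. For each contributing $S$, the edge $S\cup\{v\}$ also lies in $H'$ and has the same type. As there are at most $1/\gamma$ types, $\{u,v\}$ is a $\gamma'$-socket of $H'$. By (S3) and Observation~\ref{obs:expander}, each $W_i$ is therefore a $\gamma'$-cluster of $H'$.

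\subsubsection*{The absorber}
Let $\rho=\gamma'\eps^k/4$ and $\beta=\rho^{c_1}$. Choose $R\subset V\sm D$ by including each vertex independently with probability $\eps$, and let $R_i=R\cap W_i$. By the Azuma--Hoeffding inequality and a union bound, we can fix an outcome such that
\begin{enumerate}[(R1)]
\item $|R|\leq2\eps n$, and $|R_i|\geq\eps\gamma n/4$ for all $i$;
\item each $v\notin D$ lies in at least $\rho n^{k-1}$ edges of $H'$ of one type whose other vertices are in $R$;
\item $R$ spans at least $2\rho n^k$ edges of each main type.
\end{enumerate}
From now on, sums over $\tau$ range over $\cT$. Set $q=\lfloor\gamma\beta n/(2k)\rfloor$ and $p_i=q\sum_\tau\tau(i)$, so that $p_i\leq\beta n/2\leq|R_i|/2$. Apply Lemma~\ref{lem:absorber} to $H'$ with $\gamma'$ to obtain a set $A$ and integers $a_\tau$. The matchings provided by the lemma show that $A$ avoids $D$ and that $|A\cap V_i|=\sum_\tau(a_\tau+q)\tau(i)$.

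Let $X=A\cup D$, $U_i=V_i\sm X$ and $y_\tau=w(\tau)-a_\tau-q$. Then $|X|\leq\mu^2n$, and~\eqref{eq:balanced} gives
\begin{equation}\label{eq:rest}
|U_i|=\sum_\tau y_\tau\tau(i)\pm t.
\end{equation}

\subsubsection*{Covering most vertices}
Deleting $X$ may disturb $w$ by more than the absorber can correct. We repair this by moving load within the clusters.

\begin{claim}\label{cla:rebalance}
There is a $4K$-flat fractional matching $w'$ on the edges of $H'$ that avoid $X$ such that $y_\tau-O(1)\leq w'(\tau)\leq y_\tau$ for all $\tau\in\cT$.
\end{claim}

\begin{proof}[Proof of the claim]
Restrict $w$ to the edges of $H'$ that avoid $X$. Both $y_\tau$ and the remaining weight of $\tau$ lie between $w(\tau)-\mu^2n$ and $w(\tau)$. So after scaling each type by a factor $1\pm2\mu^2/\gamma$, we obtain a weighting $w_1$ with $w_1(\tau)=y_\tau$. By (S2) and~\eqref{eq:flat}, the restriction removed load at most $\eps+K\mu^2$ from each vertex outside $X$. Hence these vertices have load $1\pm\mu$ under $w_1$. For the same reason, pairs in $U_i$ with $o_w(u,v)\geq\gamma$ satisfy $o_{w_1}(u,v)\geq\gamma/2$. These pairs form a $(\gamma/2)$-expander $G_i$ on $U_i$.

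Let $\ell_i$ be the average load of $w_1$ on $U_i$. By~\eqref{eq:count} and~\eqref{eq:rest}, we have $\ell_i=1+O(1/n)$. The excesses $w_1(v)-\ell_i$ sum to zero over $U_i$ and are at most $2\mu$ in absolute value. So for every $U\subset U_i$,
\[
\sum_{v\in U}(w_1(v)-\ell_i)\leq2\mu\min\{|U|,|U_i\sm U|\}\leq\frac{\gamma}{2kn}\,e_{G_i}(U,U_i\sm U).
\]
By the Max-Flow Min-Cut Theorem, there is a flow in $G_i$ with net outflow $w_1(v)-\ell_i$ at each vertex $v$, in which every edge carries at most $\gamma/(2kn)$ units, in one direction only.

Whenever $\varphi$ units flow from $u$ to $v$, we move, for each set $S$ contributing to $o_{w_1}(u,v)$, the weight
\[
\frac{\varphi}{o_{w_1}(u,v)}\min\{w_1(S\cup\{u\}),\,w_1(S\cup\{v\})\}
\]
from $S\cup\{u\}$ to $S\cup\{v\}$. In total, this moves load $\varphi$ from $u$ to $v$, and it changes neither the other loads nor the weight of any type. An edge $e$ takes part in at most $kn$ moves, each of size at most $w_1(e)/(kn)$. So after we have done this for all $i$, its weight lies between $0$ and $2w_1(e)\leq4w(e)$. Moreover, every vertex of $U_i$ now has load $\ell_i$. Dividing all weights by $\max\{1,\ell_1,\dots,\ell_m\}$ gives~$w'$.
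\end{proof}

Lemma~\ref{lem:almost}, applied to $w'$, gives a matching $M_1\subset H'$ that avoids $X$, satisfies $\cp(M_1)=O(1)$ and has $y_\tau-z_\tau$ edges of type $\tau$, where $0\leq z_\tau\leq2\zeta n\leq q$. Let $L=V\sm(X\cup V(M_1))$. By~\eqref{eq:rest},
\begin{equation}\label{eq:leftover}
|L\cap V_i|=\sum_\tau z_\tau\tau(i)\pm t,
\end{equation}
and so $|L|\leq q/2$ by the choice of $\zeta$.

\subsubsection*{Covering the leftover}
By (R2), we can apply Lemma~\ref{lem:socket} to the edges of $H'$ inside $R\cup L$, with $Z=L$ and the vertices of $L$ as singleton sockets. This gives a matching $M_2$ of $|L|$ edges that covers $L$, has its other vertices in $R$ and satisfies $\cp(M_2)=O(1)$.

Next, we choose a matching $M_3$ in $R\sm V(M_2)$ such that $M_2\cup M_3$ has exactly $\lfloor z_\tau\rfloor+q-t$ edges of each main type $\tau$. This requires between $0$ and $2q\leq\beta n$ further edges per type. At most $2kq/\gamma\leq\rho n$ vertices of $R$ are ever in use, so by (R3) the unused vertices of $R$ always span at least $\rho n^k$ edges of each main type. Thus one application of Corollary~\ref{cor:dense} per type gives $M_3$ with $\cp(M_3)=O(1)$.

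Let $P_0=R\cap V(M_2\cup M_3)$. By~\eqref{eq:leftover},
\[
|P_0\cap R_i|=\sum_\tau(\lfloor z_\tau\rfloor+q-t)\tau(i)-|L\cap V_i|=p_i-\sum_\tau(t+z_\tau-\lfloor z_\tau\rfloor)\tau(i)\pm t.
\]
We have $\sum_\tau\tau(i)\geq1$, as $W_i$ meets edges of $H'$. Hence $p_i-O(1)\leq|P_0\cap R_i|\leq p_i$. Adding $O(1)$ vertices to $P_0$, we obtain a set $P\subset R$ with $|P\cap R_i|=p_i$ for all $i$. Then $\cp(A\sm P)=O(1)$ by the choice of $A$. The sets $V(M_1)$, $V(M_2)$, $V(M_3)$, $P\sm P_0$ and $A\sm P$ partition $V\sm D$, which shows that $\cp(V\sm D)=O(1)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Complete partite hosts}

Theorem~\ref{thm:regular} already answers Stein's question. To obtain cycles and a polynomial bound, we apply the Socket Lemma and the Absorber Lemma directly. Here a single cluster in each part is enough.

\begin{lemma}\label{lem:oneexpander}
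Let $G$ be a graph on $N\geq2a$ vertices without an independent set of size $a$. Then there is a set $W$ of at least two vertices such that $e(U,W\sm U)\geq N|U|/(32a^2)$ for all $U\subset W$ with $|U|\leq|W|/2$.
\end{lemma}

\begin{proof}
Choose a non-empty set $W$ that maximises $\phi=e(W)/|W|^{3/2}$, and let $s=|W|$. By Tur\'an's theorem, $G$ has at least $N^2/(4a)$ edges, so $\phi\geq\sqrt N/(4a)$. Since $e(W)\leq s^2/2$, we have $\sqrt s\geq2\phi$. For $U\subset W$ of size $u\leq s/2$, maximality gives
\[
e(U,W\sm U)\geq\phi\big(s^{3/2}-u^{3/2}-(s-u)^{3/2}\big)\geq\big(1-2^{-1/2}\big)\phi u\sqrt s\geq\frac{\phi^2u}{2}\geq\frac{Nu}{32a^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $H$ be the host and $n$ its order. Call a vertex set \emph{balanced} if it meets all $k$ parts in the same number of vertices. We may assume that $n\geq(2r)^c$ for a large $c=c(k)$, since otherwise we can use single vertices. Each of the parameters $\sigma,\gamma,\lambda,\rho_1,\beta_1,\rho_2,\beta_2$ below is at least $(2r)^{-c'}$, where $c'$ depends on $k$ but not on $c$.

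Let $\sigma=k^{1-k}/r$, $a=\lceil4/\sigma\rceil$ and $\gamma=1/(32ka^2)$. Every vertex lies in $\sigma rn^{k-1}$ edges. Labelling $(k-1)$-sets with colours, we see from Lemma~\ref{lem:intersect} that any $a$ vertices include two that form a $(\sigma/2)^2$-socket, and hence a $\gamma$-socket. So by Lemma~\ref{lem:oneexpander}, the $i$th part contains a $\gamma$-cluster $W_i$ for each $i$. Define
\[
\lambda=\gamma^{c_2},\qquad s=\Big\lfloor\frac{\lambda^2n}{k}\Big\rfloor,\qquad\rho_1=\frac1r\Big(\frac{s}{2n}\Big)^k,\qquad\beta_1=\rho_1^{c_1},
\]
\[
p=\lfloor\beta_1n\rfloor,\qquad\rho_2=\frac1r\Big(\frac{p}{kn}\Big)^k,\qquad\beta_2=\rho_2^{c_1}.
\]
Note that $p\leq s/2$. Pick sets $R_i\subset W_i$ of size $s$, let $R$ be their union, and apply Lemma~\ref{lem:absorber} with $p_i=p$ for all $i$. The resulting set $A$ is balanced, since deleting a balanced set from it leaves the vertex set of a matching.

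We cover most of $V(H)\sm A$ greedily. As long as more than $p$ of its vertices are uncovered, they form a balanced set that spans at least $\rho_2n^k$ edges of one colour. In this case, Corollary~\ref{cor:dense} covers a further $k\lfloor\beta_2n\rfloor$ of them with at most $1/\beta_2$ cycles. After at most $1/\beta_2$ steps, we are left with a balanced set $L$ of size at most $p$.

Each vertex of $L$ lies in at least $s^{k-1}/r\geq\rho_1n^{k-1}$ edges of one colour whose other vertices are in $R$. So Lemma~\ref{lem:socket}, applied to the edges inside $R\cup L$ with $Z=L$, gives a matching $M$ with $\cp(M)\leq1/\beta_1$ that covers $L$ and exactly $p'=(1-1/k)|L|\leq p$ vertices of each $R_i$. The rest of $R$ still spans at least $\rho_1n^k$ edges of one colour. By Corollary~\ref{cor:dense}, it contains a matching $M'$ of $p-p'$ edges with $\cp(M')\leq1/\beta_1$.

The set $P=R\cap V(M\cup M')$ has exactly $p$ vertices in each $R_i$, and hence $\cp(A\sm P)\leq1/\lambda$. Altogether, we have partitioned $H$ into at most $1/\beta_2^2+2/\beta_1+1/\lambda\leq(2r)^c$ monochromatic tight cycles.
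\end{proof}

\subsection{Codegree conditions}

The \emph{minimum codegree} of a $k$-graph is the least number of edges that contain a given set of $k-1$ vertices. Han~\cite{Han15} proved that minimum codegree $n/k$ forces a matching that misses at most $k$ vertices when $n$ is large. We show that the same bound governs monochromatic path partitions.

\begin{theorem}\label{thm:codegree}
For all $k$ and $r$ there is $C$ such that, for every $t\geq0$, every $r$-coloured $k$-graph on $n$ vertices with minimum codegree at least $n/k-t$ can be partitioned into at most $C+4kt$ monochromatic tight paths.
\end{theorem}

The linear dependence on $t$ is necessary, even with one colour. To see this, take all $k$-sets that meet a fixed set $B$ of size $n/k-t$. A tight path with $b$ vertices in $B$ has at most $kb+k-1$ vertices, so at least $kt/(k-1)$ paths are needed. Moreover, paths cannot be replaced with cycles in general. Indeed, there are $2$-coloured graphs of minimum degree above $n/2$ that require $\Omega(\log n/\log\log n)$ monochromatic cycles~\cite{KLLP21}.

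\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
We may assume that $n$ is large. First let $t=0$. Choose $K$ large in terms of $k$, and consider the random edges $e$ of the host that take each value with probability at most $Kn^{-k}$. The vectors $(\Pr[v\in e])_{v\in V}$ of these random edges form a compact convex set. If it contains the constant vector $k/n$, then multiplying the corresponding probabilities by $n/k$ gives a $K$-flat perfect fractional matching, and we are done by Theorem~\ref{thm:main}. By the separation theorem, it therefore suffices to find for every $y\colon V\to\mathbb{R}$ such a random edge with $\mathbb{E}\sum_{v\in e}y(v)\geq k\bar y(V)$. Here $\bar y(U)$ denotes the average of $y$ over $U$.

Let $B$ consist of $\lceil n/k\rceil$ vertices with the smallest values of $y$. Choose a $(k-1)$-set $S\subset V\sm B$ uniformly at random, and then a uniformly random edge $e\supseteq S$. Since $S$ lies in at least $|B|$ edges, each edge has probability $O_k(n^{-k})$, and
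\[
\mathbb{E}\sum_{v\in e}y(v)\geq(k-1)\bar y(V\sm B)+\bar y(B)\geq k\bar y(V).
\]
The last step uses that $|B|\geq n/k$ and $\bar y(B)\leq\bar y(V\sm B)$.

For general $t$, add $s=\lceil2t\rceil$ new vertices and all $k$-sets that meet them, in a new colour. The resulting $k$-graph has minimum codegree at least $(n+s)/k$, so the first case gives a partition into boundedly many monochromatic tight paths. The non-trivial paths of the new colour contain at most $2(k-1)s\leq4kt+2k$ original vertices in total. We delete the new vertices and turn these original vertices into trivial paths.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a flat perfect fractional matching guarantees a partition into boundedly many monochromatic tight paths. We close with some quantitative questions that our arguments leave open.

\subsection*{Partite hosts}

Our proof of Theorem~\ref{thm:partite} gives an exponent $c=2^{O(k)}$. For two colours, the optimal number of paths therefore lies between Stein's lower bound $k+1$ and a doubly exponential function of $k$, and it would be interesting to narrow this gap. For fixed $k$, one may ask whether $O_k(r\log r)$ cycles suffice when the host is large. Superlinear lower bounds for monochromatic path partitions of graphs were recently found by Li and Wang~\cite{LW26}.

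\subsection*{Regular hosts}

Disjoint cliques show that the number of paths in Theorem~\ref{thm:regular} must depend on $\delta$. Our bound is poor, because of Proposition~\ref{prop:structure} and the use of regularity in Lemma~\ref{lem:almost}. Is there a bound that is polynomial in $r$ and $n^{k-1}/d$? For one colour, this would be a hypergraph counterpart of the bounds known for the problem of Magnant and Martin.

\subsection*{Cycles}

For graphs, a logarithmic surplus in the minimum degree allows one to replace the paths of Theorem~\ref{thm:codegree} with cycles~\cite{KLLP21}. Does minimum codegree $n/k+(\log n)^{O(1)}$ suffice for this when $k\geq3$?

\begin{thebibliography}{99}

\bibitem{BL24}
D.~Bandyopadhyay and A.~Lo, \emph{Polynomial bounds for monochromatic tight cycle partition in $r$-edge-coloured $K_n^{(k)}$}, arXiv:2408.17176.

\bibitem{BCFPS20}
S.~Bustamante, J.~Corsten, N.~Frankl, A.~Pokrovskiy and J.~Skokan, \emph{Partitioning edge-coloured hypergraphs into few monochromatic tight cycles}, SIAM J. Discrete Math. \textbf{34} (2020), 1460--1471.

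\bibitem{CDG25}
M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, \emph{New bounds for linear arboricity and related problems}, preprint, 2025.

\bibitem{Chu91}
F.~R.~K. Chung, \emph{Regularity lemmas for hypergraphs and quasi-randomness}, Random Structures Algorithms \textbf{2} (1991), 241--252.

\bibitem{EGP91}
P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{GL21}
V.~Gruslys and S.~Letzter, \emph{Cycle partitions of regular graphs}, Combin. Probab. Comput. \textbf{30} (2021), 526--549.

\bibitem{Han15}
J.~Han, \emph{Near perfect matchings in $k$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{24} (2015), 723--732.

\bibitem{Han17}
J.~Han, \emph{Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5197--5218.

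\bibitem{Hax97}
P.~E. Haxell, \emph{Partitioning complete bipartite graphs by monochromatic cycles}, J. Combin. Theory Ser. B \textbf{69} (1997), 210--218.

\bibitem{Jan21}
B.~Janzer, \emph{Large hypergraphs without tight cycles}, Comb. Theory \textbf{1} (2021), Paper No.~12.

\bibitem{KM15}
P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{KLLP21}
D.~Kor\'andi, R.~Lang, S.~Letzter and A.~Pokrovskiy, \emph{Minimum degree conditions for monochromatic cycle partitioning}, J. Combin. Theory Ser. B \textbf{146} (2021), 96--123.

\bibitem{KLOS15}
D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden, \emph{The robust component structure of dense regular graphs and applications}, Proc. Lond. Math. Soc. \textbf{110} (2015), 19--56.

\bibitem{Lan23}
R.~Lang, \emph{Tiling dense hypergraphs}, arXiv preprint, 2023.

\bibitem{LMS25}
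S.~Letzter, A.~Methuku and B.~Sudakov, \emph{Packing subgraphs in regular graphs}, arXiv:2509.26180.

\bibitem{LW26}
H.~Li and L.~Wang, \emph{Superlinear lower bounds for monochromatic path partitions}, arXiv:2608.09895.

\bibitem{LM15}
A.~Lo and K.~Markstr\"om, \emph{$F$-factors in hypergraphs via absorption}, Graphs Combin. \textbf{31} (2015), 679--712.

\bibitem{MM09}
C.~Magnant and D.~M. Martin, \emph{A note on the path cover number of regular graphs}, Australas. J. Combin. \textbf{43} (2009), 211--217.

\bibitem{Mon19}
R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{Rot26}
\emph{Path partitions of regular graphs via fixed-endpoint rotations}, preprint, arXiv:2612.43774.

\bibitem{Pos63}
L.~P\'osa, \emph{On the circuits of finite graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963), 355--361.

\bibitem{Ste23}
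M.~Stein, \emph{Monochromatic paths in $2$-edge-coloured graphs and hypergraphs}, Electron. J. Combin. \textbf{30} (2023), Paper No.~1.53.

\end{thebibliography}

\appendix

\section{A construction}\label{sec:construction}

Janzer~\cite{Jan21} showed that for every $k\geq3$ there are $k$-graphs on $m$ vertices with $\Omega(m^{k-1}\log m/\log\log m)$ edges and no non-trivial tight cycle. We use copies of them to make a slightly unbalanced host regular.

\begin{proof}[Proof of Proposition~\ref{prop:nocycles}]
We may assume that $t$ is a positive multiple of $k$. By Janzer's theorem, there is a $k$-graph $J_0$ on $\{0,\dots,m-1\}$, for some $m$, with at least $tk^{k-2}m^{k-1}$ edges and no non-trivial tight cycle. Let $p$ be a prime that is large in terms of $k$, $m$ and $t$. Set $X=\{0,\dots,m-1\}\times\mathbb{F}_p$ and $N=|X|$.

For each polynomial $f$ over $\mathbb{F}_p$ of degree at most $k-2$, call $\{(i,f(i))\colon0\leq i<m\}$ a \emph{block}. Distinct blocks share at most $k-2$ points. Grouping together polynomials that differ by a constant splits the blocks into $p^{k-2}$ classes, each of which partitions $X$. Form $\lfloor p^{k-2}/m\rfloor$ disjoint groups of $m$ classes. For each group, choose a subgraph $J'\subset J_0$. On every block of its $j$th class, identified with $\{0,\dots,m-1\}$ through the first coordinate, place the copy of $J'$ that is shifted by $j$ modulo~$m$. The group then contributes exactly $k\,e(J')$ to the degree of every vertex of $X$.

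By varying the subgraphs $J'$, we obtain a regular $k$-graph $J$ on $X$ whose degree is any prescribed multiple of $k$ up to $k\,e(J_0)\lfloor p^{k-2}/m\rfloor\geq t(kN)^{k-2}$. Two edges of $J$ that share $k-1$ vertices lie in the same block, so $J$ has no non-trivial tight cycle.

Let $Y$ be a set of $(k-1)(N-t)$ further vertices, and choose $J$ to have degree $t\binom{|Y|-1}{k-2}$. Let $H$ consist of $J$ and all $k$-sets with one vertex in $X$ and $k-1$ vertices in $Y$. Each vertex of $X$ has degree
\[
\binom{|Y|}{k-1}+t\binom{|Y|-1}{k-2}=N\binom{|Y|-1}{k-2},
\]
which is also the degree of each vertex of $Y$. Since $H$ has $n\leq kN$ vertices, it is regular of degree at least $\delta n^{k-1}$ for some $\delta=\delta(k)>0$.

An edge of $J$ shares at most one vertex with an edge outside $J$, whereas consecutive edges of a tight cycle share $k-1\geq2$ vertices. So a non-trivial tight cycle of $H$ uses no edge of $J$, and hence has exactly $k-1$ times as many vertices in $Y$ as in $X$. It follows that disjoint non-trivial tight cycles cover at most $|Y|/(k-1)=N-t$ vertices of $X$.
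\end{proof}

\end{document}
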